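\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\begin{document}

\title{Flexible list colorings: Short proofs for degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In flexible list coloring, some vertices of a graph request a color from their lists, and a proper list coloring should grant many of these requests. Kaul, Mathew, Mudrock, and Pelsmajer proved that any single request can be granted in a bipartite $d$-degenerate graph with lists of size $d+1$. Their proof relies on Menger's Theorem and the Alon--Tarsi Theorem. We give a proof from the definitions, using no disjoint paths, polynomials, or kernels. It rests on one observation: if one side of a bipartite graph takes the smallest colors in its lists and the other side takes the largest, then the lists at the ends of any monochromatic edge share only one color. The proof works for every bipartite union of $d$ forests.

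We also give a short deterministic proof of the same authors' theorem that $d$-degenerate graphs are $(d+2,1/2^{d+1})$-flexible.

\medskip

\noindent {\bf Keywords.} list coloring, flexible list coloring, degeneracy, bipartite graph, orientation.

\noindent \textbf{Mathematics Subject Classification.} 05C15
\end{abstract}

\section{Introduction}\label{intro}

Graphs are finite and simple throughout, $d$ is a nonnegative integer, and $[d]=\{1,\ldots,d\}$. A \emph{$d$-degeneracy ordering} of a graph is an ordering of its vertices in which no vertex has more than $d$ earlier neighbors. A graph with such an ordering is \emph{$d$-degenerate}. An edge oriented from $u$ to $v$ has \emph{tail} $u$, and the \emph{out-degree} $d^+(u)$ counts the edges with tail $u$.

\subsection{List colorings with requests}

List coloring goes back to Vizing~\cite{V76} and to Erd\H{o}s, Rubin, and Taylor~\cite{ERT}. A \emph{list assignment} $L$ for a graph $G$ gives each vertex $v$ a finite set $L(v)$ of colors, which we take to be integers. It is a \emph{$k$-assignment} when every list has size $k$. A \emph{proper $L$-coloring} selects a color from each list so that the two ends of every edge get different colors.

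Dvo\v{r}\'{a}k, Norin, and Postle~\cite{DNP} added preferences to this problem. A \emph{request} $r$ of $L$ names a color $r(v)\in L(v)$ for each $v$ in a nonempty set $D\subseteq V(G)$, called its domain. Call $(G,L,r)$ \emph{$\epsilon$-satisfiable} when some proper $L$-coloring agrees with $r$ on at least $\epsilon|D|$ vertices of $D$. Call $G$ \emph{$(k,\epsilon)$-flexible} when this holds for all $k$-assignments and all their requests.

\subsection{Satisfying one request}

Greedy coloring handles a $d$-degenerate graph with lists of size $d+1$, but it gives little control over the color of a late vertex. The first result on prescribing that color was obtained with the Combinatorial Nullstellensatz.

\begin{thm}[\cite{DNP}]\label{thm: prime}
Suppose $d+1$ is an odd prime, $G$ is $d$-degenerate, and $L$ is a $(d+1)$-assignment for $G$. Then $(G,L,r)$ is $1$-satisfiable for every request $r$ of $L$ whose domain is a single vertex.
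\end{thm}

Kaul, Mathew, Mudrock, and Pelsmajer~\cite{KMMP} removed the condition on $d$ for bipartite graphs. This is the first result announced in their abstract, and our main purpose is to simplify its proof.

\begin{thm}[\cite{KMMP}]\label{thm: main}
Suppose $G$ is bipartite and $d$-degenerate, and $L$ is a $(d+1)$-assignment for $G$. Then $(G,L,r)$ is $1$-satisfiable for every request $r$ of $L$ whose domain is a single vertex.
\end{thm}

The only earlier proof we know of is the one in~\cite{KMMP}, which has two steps. First, $G$ is oriented so that all out-degrees are at most $d$ and the requesting vertex has out-degree $0$. This is done by building an auxiliary multidigraph, finding $d$ edge-disjoint paths in it by Menger's Theorem, and reversing them. Second, the following consequence of the Alon--Tarsi Theorem is quoted.

\begin{lem}[\cite{AT}]\label{lem: orient}
Suppose $G$ is an oriented bipartite graph and $L$ is a list assignment with $|L(v)|>d^+(v)$ for every vertex $v$. Then $G$ has a proper $L$-coloring.
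\end{lem}

Alon and Tarsi obtain this from the graph polynomial. The standard combinatorial alternative combines two other results: the existence of kernels in digraphs without odd directed cycles, due to Richardson~\cite{R53}, and the kernel lemma of Bondy, Boppana, and Siegel (see~\cite{AT,G95}).

We keep the two-step plan of~\cite{KMMP} and carry out each step directly. For the orientation, we split $G$ into $d$ forests in the well-known way and root them all at the requesting vertex. For Lemma~\ref{lem: orient}, we show that either one explicit coloring is already proper, or some edge can be discarded at the cost of one color. We are not aware of an earlier appearance of this proof of the lemma, although reading one ordering in opposite directions on the two sides of a bipartite graph is familiar from Galvin's work on list edge coloring~\cite{G95}.

The same argument gives somewhat more than Theorem~\ref{thm: main}.

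\begin{pro}\label{pro: forests}
Suppose $G$ is a bipartite graph whose edges can be partitioned into $d$ forests. Let $s(v)$, for $v\in V(G)$, be nonnegative integers with sum at most $d$. If $|L(v)|\ge d+1-s(v)$ for every vertex $v$, then $G$ has a proper $L$-coloring.
\end{pro}

The formulation in which $d$ missing colors are spread over several lists comes from~\cite{DNP}, where Theorem~\ref{thm: prime} is proved in that form. The hypothesis on forests is strictly weaker than $d$-degeneracy: $K_{3,3}$ is a union of two forests and is not $2$-degenerate. Bipartiteness cannot be dropped from Proposition~\ref{pro: forests}, since $K_4$ is a union of two forests and is not $3$-colorable.

\subsection{Satisfying many requests}

With one more color in each list, a fraction of the requests depending only on $d$ can always be granted~\cite{DNP}. The other principal theorem of~\cite{KMMP} improved that fraction.

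\begin{thm}[\cite{KMMP}]\label{thm: many}
Every $d$-degenerate graph is $(d+2,1/2^{d+1})$-flexible.
\end{thm}

Cambie and Cames van Batenburg~\cite{CC} extended Theorem~\ref{thm: many} to weighted requests and correspondence coloring. Recently Adak et al.~\cite{A26} used a random ordering of the colors to obtain the fraction $1/((d+1)(d^2+d+1))$, which is larger than $1/2^{d+1}$ for $d\ge 9$ and smaller for $1\le d\le 8$.

The proof of Theorem~\ref{thm: many} in~\cite{KMMP} colors greedily, choosing at random between two available colors at each vertex. We replace its probability estimates by a count of tokens. The simplification here is more modest than for Theorem~\ref{thm: main}: the greedy scheme is that of~\cite{KMMP}, and the tokens derandomize it in the manner of Erd\H{o}s and Selfridge~\cite{ES}. The authors of~\cite{A26} also mention having found an algorithmic version of Theorem~\ref{thm: many}.

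\subsubsection*{Outline of the paper}

Section~\ref{one} contains the complete proof of Theorem~\ref{thm: main}, including Lemma~\ref{lem: orient}, followed by the proof of Proposition~\ref{pro: forests}. Section~\ref{many}, which is independent of it, proves Theorem~\ref{thm: many}. Neither section uses any outside result.

\section{One request in a bipartite $d$-degenerate graph}\label{one}

We start with Lemma~\ref{lem: orient}, that an oriented bipartite graph can be colored from lists larger than its out-degrees.

\begin{proof}
Let $X,Y$ be a bipartition of $G$, and use induction on the number of edges. Give each $x\in X$ the color $\min L(x)$ and each $y\in Y$ the color $\max L(y)$. If this coloring is proper, as it is when there are no edges, we are done.

Otherwise some edge $xy$ has $\min L(x)=\max L(y)=c$, and so $L(x)\cap L(y)=\{c\}$. Delete this edge, and delete $c$ from the list of its tail. The tail loses one color and one outgoing edge, while all other lists and out-degrees are unchanged. By induction, $G-xy$ has a proper coloring from the new lists. The new lists of $x$ and $y$ are disjoint, so this coloring is proper on $G$ too.
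\end{proof}

We can now prove Theorem~\ref{thm: main}.

\begin{proof}
Let $\{z\}$ be the domain of $r$, and fix a $d$-degeneracy ordering of $G$. At each vertex, give the edges to its earlier neighbors distinct labels from $[d]$. For each $i\in[d]$, the edges labeled $i$ form a forest on $V(G)$, because the two edges at the last vertex of any cycle have different labels.

In each of these $d$ forests, choose a root for every component, with $z$ as the root of its own, and orient the edges toward the roots. Within one forest, every vertex has out-degree at most $1$ and $z$ has out-degree $0$. So in $G$ we have $d^+(v)\le d$ for all $v$, and $d^+(z)=0$. Replace $L(z)$ by $\{r(z)\}$ and apply Lemma~\ref{lem: orient}.
\end{proof}

Proposition~\ref{pro: forests} needs only a different choice of roots.

\begin{proof}
Regard the $d$ forests as spanning subgraphs. Allot $s(v)$ of them to each vertex $v$, with no forest allotted twice. Root all their components so that $v$ is a root in each forest allotted to it, and orient the edges toward the roots. Then $d^+(v)\le d-s(v)<|L(v)|$ for every $v$, so Lemma~\ref{lem: orient} applies.
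\end{proof}

\section{Many requests in a $d$-degenerate graph}\label{many}

We finish with Theorem~\ref{thm: many}, that lists of size $d+2$ allow a fraction $1/2^{d+1}$ of the requests to be granted.

\begin{proof}
Let $L$ be a $(d+2)$-assignment and $r$ a request of $L$ with domain $D$. Put one token on each vertex of $D$. We color greedily along a $d$-degeneracy ordering, keeping the following true of every vertex $v$ that holds a token: if $v$ is colored, its color is $r(v)$; if not, no neighbor of $v$ has color $r(v)$.

When we reach a vertex $u$, at least two colors of $L(u)$ are absent from its neighbors. Pick two such colors, including $r(u)$ if $u$ holds a token. Consider the tokens on $u$ and on its later neighbors. Say that a token on $u$ \emph{accepts} only $r(u)$, and a token on a later neighbor $v$ accepts every color except $r(v)$. Each of these tokens accepts at least one of the two colors, so one of the two is accepted by at least half of them. Give $u$ that color. Among the tokens considered, duplicate in place those that accept it and discard the rest. This preserves the stated property and does not decrease the number of tokens.

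At the end there are at least $|D|$ tokens, all on vertices that received their requested colors. The pile on a vertex can double only when that vertex or one of its earlier neighbors is colored, so it has at most $2^{d+1}$ tokens. Hence at least $|D|/2^{d+1}$ requests are granted.
\end{proof}

\end{document}
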